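\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title[Anisotropic stress-assisted diffusion]{Global well-posedness for stress-assisted diffusion systems with inertia and anisotropic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

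\begin{abstract}
We prove global existence, decay and scattering of small localized solutions to the three-dimensional stress-assisted diffusion system with inertia. A null condition is imposed only on the elastic waves which the diffusion does not damp, and it is shown to be necessary for the scattering estimate. The results apply to isotropic elastic energies with an arbitrary swelling tensor, and to open classes of transversely isotropic and orthotropic materials.
\end{abstract}
\maketitle

\section{Introduction and the main results.}

A gel or an elastomer which absorbs a solvent need not swell equally in all directions. Its elastic waves then lose energy to the diffusion at a rate depending on their direction and polarization, and some of them lose none. Lewicka and Mucha \cite{LM} proved that sufficiently small solutions of a general system describing this interaction exist on a prescribed finite time interval, and that they are global when inertia is neglected. Here we keep the inertia and obtain global solutions, without assuming that the system is invariant under rotations.

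\subsection{The model and the main results.}
The deformation $u(t,x)\in\R^3$ and the scalar field $\phi(t,x)$, where $t\geq 0$ and $x\in\R^3$, obey:
\begin{equation}\label{main}
\left\{\begin{aligned}
&u_{tt}=\operatorname{div}\partial_FW(\phi,\nabla u),\qquad \phi_t=\Delta\,\partial_\phi W(\phi,\nabla u),\\
&(u,u_t,\phi)|_{t=0}=(u_0,u_1,\phi_0).
\end{aligned}\right.
\end{equation}
We take $u_0-\mathrm{id}$, $u_1$, $\phi_0$ in the Schwartz class $\mathcal S$. We write $U=(u_t,\nabla u-\Id,\phi)$ and $U_0=U(0)$, and denote by $e^{t\mathcal L}$ the flow linearized at $U=0$. The assumptions (\ref{ass}), (\ref{E}), (\ref{N}) on $W$ are stated in subsection \ref{ener}.

\begin{theorem}\label{th1}
Assume (\ref{ass}), (\ref{E}) and (\ref{N}). There exist $n_0\in\mathbb N$ and $\epsilon_0,\beta,C>0$ such that if:
$$\epsilon:=\|\br{x}^{n_0}U_0\|_{H^{n_0}}\leq\epsilon_0,$$
then (\ref{main}) has a global smooth solution with $\det\nabla u>0$. It is unique in the class $U\in C([0,\infty);H^2)$, and for all $0\leq t'\leq t$ and $\xi\neq0$:
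\begin{gather}
\|U(t)\|_{H^3}+(1+t)\|U(t)\|_{W^{3,\infty}}\leq C\epsilon,\label{decay}\\
\big|\big(U(t)-e^{(t-t')\mathcal L}U(t')\big)^{\wedge}(\xi)\big|\leq C\epsilon^2(1+t')^{-\beta}|\xi|^{-1/2}\br{\xi}^{-7}.\label{scat}
\end{gather}
If (\ref{N}) is dropped, then for every $q>0$ one can choose $n_0,\epsilon_0,C$ so that the solution exists and obeys (\ref{decay}) on $[0,\epsilon^{-q}]$.
\end{theorem}

\begin{theorem}\label{th2}
Assume (\ref{ass}) and (\ref{E}). Suppose that for every datum $U_0$ there is $C$ such that, for all small $\epsilon>0$, the solution with datum $\epsilon U_0$ is global and obeys (\ref{scat}) with $t'=0$. Then (\ref{N}) holds.
\end{theorem}

Thus, under (\ref{E}), the global statement of Theorem \ref{th1} is equivalent to (\ref{N}). We do not prove that singularities form when (\ref{N}) fails, and we do not treat media violating (\ref{E}). Our data are also more regular and more localized than the $H^3$ data of \cite[Theorem 1.1]{LM}.

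In the proof of Theorem \ref{th1}, only translations and the scaling field enter the energy estimate, which is allowed to grow polynomially. Decay comes from pointwise bounds on the space-time Fourier transform of $U$, in terms of the resolvent studied in section \ref{sec2}. Rotations are not symmetries, but one angular derivative costs only $t^{1-\nu}$ with some $\nu>0$, instead of $t$. In section \ref{sec3} this gain removes all interactions except those of parallel waves. These are then handled by damping or by (\ref{N}) in section \ref{sec4}. The two theorems are deduced in sections \ref{sec5} and \ref{sec6}.

\subsection{The energy density $W$.}\label{ener}
We assume that $W$ is smooth near $(0,\Id)$ and that, as in \cite{LM}, for some $\gamma>0$:
\begin{equation}\label{ass}
\begin{gathered}
W(0,\Id)=0,\qquad DW(0,\Id)=0,\\
D^2W(0,\Id):(\phi,G)^{\otimes2}\geq\gamma(\phi^2+|\operatorname{sym}G|^2).
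\end{gathered}
\end{equation}
The symmetric acoustic matrix $A(\xi)$ and the coupling matrix $M$ are given by:
$$A(\xi)e\cdot e=\partial_F^2W(0,\Id):(e\otimes\xi)^{\otimes2},\qquad M=\partial_\phi\partial_FW(0,\Id).$$
We call $(\omega,e)\in\mathbb S^2\times\mathbb S^2$ \emph{undamped} if $A(\omega)e=c^2e$ for some $c>0$ and $e\cdot M\omega=0$. In this case the displacements $f(x\cdot\omega+ct)e$, with $\phi=0$, solve the linearized system. The null condition is:
\begin{equation}\label{N}\tag{N}
\partial_F^3W(0,\Id):(e\otimes\omega)^{\otimes3}=0\qquad\mbox{for every undamped }(\omega,e).
\end{equation}
The other condition places the undamped waves, to second order, on finitely many cones over homothetic ellipsoids. We require a norm $|\cdot|_*$ induced by a scalar product, a finite set $\CC_+\subset(0,\infty)$ and a constant $C$ such that for all $\omega\in\mathbb S^2$ and unit $e\in\mathbb C^3$, with $\varkappa=A(\omega)e\cdot\bar e$:
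\begin{equation}\label{E}\tag{E}
\min_{c\in\CC_+}\big|\varkappa-c^2|\omega|_*^2\big|\leq C\big(|A(\omega)e-\varkappa e|^2+|e\cdot M\omega|^2\big).
\end{equation}

The following examples are verified in the Appendix. We call $R\in O(3)$ a symmetry if $W(\phi,RFR^T)=W(\phi,F)$, and denote by $C_{ij}$ the Voigt constants of $\partial_F^2W(0,\Id)$.

\begin{proposition}\label{prop}
Assume (\ref{ass}) and $W(0,RF)=W(0,F)$ for $R\in SO(3)$.

(i) If $W(0,\cdot)$ is isotropic, then (\ref{E}) holds for every $M$. Condition (\ref{N}) holds if and only if $\operatorname{sym}M$ is definite or $\partial_F^3W(0,\Id):(e_1\otimes e_1)^{\otimes3}=0$.

(ii) Let all diagonal $R\in O(3)$ be symmetries. Then (\ref{E}) and (\ref{N}) hold if the polynomial
$\det(M\omega,A(\omega)M\omega,A(\omega)^2M\omega)/(\omega_1\omega_2\omega_3)$ has no zero on $\mathbb S^2$.

(iii) Let all $R\in O(3)$ with $Re_3=\pm e_3$ be symmetries, so that $M=\operatorname{diag}(M_1,M_1,M_3)$. Then (\ref{E}) and (\ref{N}) hold if $k_1k_3>0$, where:
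\begin{align*}
k_1&=M_1\big((C_{13}+C_{44})M_1-(C_{11}-C_{44})M_3\big),\\
k_3&=M_3\big((C_{33}-C_{44})M_1-(C_{13}+C_{44})M_3\big).
\end{align*}
The conditions in (ii) and (iii) define nonempty open sets of Hessians $D^2W(0,\Id)$ within the respective symmetry classes.
\end{proposition}

The two models singled out in \cite{LM} are $W_0(FB(\phi))+\frac12\phi^2$ and $W_0(B(\phi)F)+\frac12\phi^2$, with $B$ symmetric and $B(0)=\Id$. For smooth isotropic $W_0$ with Lam\'e constants $\lambda,\mu$, both have:
$$M=2\mu B'(0)+\lambda(\operatorname{tr}B'(0))\,\Id.$$
Hence small solutions are global whenever this matrix is definite, with no condition on the cubic part of $W_0$. For $\lambda>0$ this includes every nonzero semidefinite $B'(0)$, even swelling along a single axis.

\subsection{Background and relation to previous works.}
In isotropic elastodynamics without diffusion, John \cite{Jo} showed that small solutions can blow up. Agemi \cite{Ag} and Sideris \cite{Si} proved global existence under the null condition for pressure waves, which is (\ref{N}) in that setting.

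Diffusion never damps all waves. Indeed, the determinant in Proposition \ref{prop} (ii) is odd in $\omega$ for every $W$, and each of its zeros is the direction of an undamped pair. The condition of Shizuta and Kawashima \cite{SK} therefore always fails.

System (\ref{main}) has the same linearization as classical thermoelasticity. There, global small solutions in $\R^3$ were obtained by Racke \cite{Ra} and by Ponce and Racke \cite{PR} in the absence of purely elastic quadratic terms. The closest result is that of Xu and Zhou \cite{XZ}, who admit such terms provided that the energy contains no multiple of $|\operatorname{curl}u|^2\operatorname{div}u$. These works assume isotropic elasticity and isotropic coupling, so that the Helmholtz decomposition separates the damped waves from the undamped ones. This fails for non-scalar $M$, where damping rates degenerate in some directions. The linear theory of anisotropic thermoelasticity was developed by Reissig and Wirth \cite{RW} and by Wirth \cite{Wi}, who uses the determinant above for scalar $M$.

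Several of our tools are borrowed. The use of scaling and rotations without Lorentz boosts goes back to Klainerman and Sideris \cite{KS}, and Anderson \cite{An} exploited scaling for anisotropic wave equations. The analysis of null forms by the space-time Fourier transform follows the tradition of \cite{KM}. The isolation of parallel interactions is related to the space-time resonance method of \cite{PS}.

\subsection{Notation.}
We write $\hat f(t,\xi)$ and $\tilde f(\zeta)$ for the spatial and the space-time Fourier transforms, and:
$$\zeta=(\tau,\xi)=\rho(s,\omega),\qquad \rho=|\xi|,\qquad \br{\rho}=(1+\rho^2)^{1/2},\qquad\Lambda=\rho+\rho^{-1}.$$
In convolutions $\zeta=\zeta_1+\zeta_2$, and a subscript $i$ indicates evaluation at $\zeta_i$. The fields $S=t\partial_t+x\cdot\nabla$ and $\Omega=x\times\nabla$ act componentwise. On $\tilde f$ they become $-\zeta\cdot\nabla_\zeta-4$ and $\Omega=\xi\times\nabla_\xi$. For $\alpha=(\alpha',j)$ we put $Z^\alpha=\partial_x^{\alpha'}S^j$. We fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Constants in $\lesssim$ may depend on $W$, on the number of derivatives and on fixed exponents, but never on times, frequencies or the solution.

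\section{The linearized system.}\label{sec2}

Write $U=(v,G,\phi)$ and $z=(G,\phi)$, and regard $W$ as a function of $z$. Adding the null Lagrangian $\frac\gamma4((\operatorname{tr}G)^2-\operatorname{tr}G^2)$ to $W$ changes neither (\ref{main}) nor (\ref{E}), (\ref{N}), and makes $D^2W(0)$ positive definite. A linear change of $x$ then makes $|\cdot|_*$ the Euclidean norm. It replaces $\Delta$ by an operator $\Delta_k$ with symbol $-k(\xi)$, where $k$ is a positive definite quadratic form. We thus study:
\begin{equation}\label{sys}
v_t=\operatorname{div}\partial_GW(z),\qquad G_t=\nabla v,\qquad\phi_t=\Delta_k\partial_\phi W(z).
\end{equation}

For $Y=(v,G,\phi)\in\mathbb C^{13}$ write $D^2W(0)z=(\mathsf CG+M\phi,\theta(Y))$, where $\theta(Y)=M:G+a\phi$. We use the scalar product $\br{Y,Y'}=v\cdot\bar v'+D^2W(0)z\cdot\bar z'$ and define:
\begin{gather*}
H(\omega)Y=\big((\mathsf CG+M\phi)\omega,\ v\otimes\omega,\ 0\big),\\
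b(\omega)Y=\big(k(\omega)^{1/2}\theta(Y),\ G-G\omega\otimes\omega\big),\qquad
L(\xi)=i\rho H-\rho^2b^*b.
\end{gather*}
The matrix $H$ is self-adjoint. Since $G$ is a gradient, $\hat U$ takes values in the space $E_\omega=\{Y;\ G=G\omega\otimes\omega\}$. On this space $L$ is the symbol of $\mathcal L$. The complement $E_\omega^\perp$ is also invariant under $L$, and $H=0$, $|bY|\gtrsim|Y|$ there. Hence:
\begin{gather*}
\hat U_t=L\hat U+(\DD_1+\DD_2)\hat Q,\qquad Q=(Q_G,Q_\phi)=DW(z)-D^2W(0)z,\\
\DD_1Q=(iQ_G\xi,0,0),\qquad \DD_2Q=(0,0,-k(\xi)Q_\phi).
\end{gather*}
We expand $Q=Q_2(U,U)+Q_3(U,U,U)+Q_4(U)$, with $Q_2,Q_3$ symmetric multilinear and $Q_4=O(|U|^4)$. Put $\CC=\CC_+\cup(-\CC_+)$, and define the \emph{defect}:
$$\dd(\omega,s,Y)=|(H(\omega)-s)Y|+|b(\omega)Y|=\dd(-\omega,-s,Y),\qquad s\in\R.$$
Let $\UU(\omega,s)$ be the space of vectors with zero defect.

\begin{lemma}\label{alg}
Assume (\ref{E}). Then:

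(i) $\dist(\br{HY,Y},\CC)\lesssim\dd(\omega,s,Y)^2$ whenever $|Y|=1$.

(ii) Every eigenvalue $\lambda$ of $L(\xi)$ obeys $\dist(\im\lambda,\rho\,\CC)\lesssim\Lambda|\re\lambda|$.

(iii) There is $\vartheta\in(0,1]$ such that for $|Y_1|,|Y_2|,|Y_3|\leq1$:
$$|\br{(\Omega L)Y_1,Y_2}|\lesssim\rho\br\rho\Big(\sum_i\dd(\omega,s,Y_i)\Big)^\vartheta.$$
Under (\ref{N}), the same bound holds for $\br{\DD_lQ_2(Y_1,Y_2),Y_3}$, $l=1,2$.
\end{lemma}

\begin{proof}
{\bf 1.} In (i) we may assume that $r=\dd(\omega,s,Y)$ is small, so $|s|\lesssim1$. The component of $Y$ in $E_\omega^\perp$ is $O(r)$ and contributes $O(r^2)$ to $\br{(H-c)Y,Y}$ for $c\in\CC$. We discard it and write $Y=(v,e\otimes\omega,\phi)$. The quantities:
$$Ae+\phi M\omega-sv,\qquad v-se,\qquad s\phi,\qquad e\cdot M\omega+a\phi$$
are $O(r)$. Thus $|e|\sim1$ and $s^2e=(A-a^{-1}M\omega\otimes M\omega)e+O(r)$. The last matrix is positive definite, so $|s|\sim1$. It follows that $\phi$, $e\cdot M\omega$ and $(A-s^2)e$ are $O(r)$. By (\ref{E}) there is $c\in\CC$ with $c=s+O(r)$ and $(A-c^2)e\cdot\bar e=O(r^2)$. With $v'=v-ce=O(r)$ we compute:
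$$\br{(H-c)Y,Y}=c(A-c^2)e\cdot\bar e+2\re\,(A-c^2)e\cdot\bar v'+O(r^2)=O(r^2),$$
which is (i). The case $r=0$ shows that:
\begin{equation}\label{und}
\UU(\omega,s)=\{(se,e\otimes\omega,0);\ A(\omega)e=s^2e,\ e\cdot M\omega=0\},
\end{equation}
and that this space is trivial unless $s\in\CC$.

{\bf 2.} If $LY=\lambda Y$ and $|Y|=1$, then $\re\lambda=-\rho^2|bY|^2$ and $\im\lambda=\rho s$, where $s=\br{HY,Y}$. Moreover $\dd(\omega,s,Y)\lesssim\br\rho|bY|$. Now (ii) follows from (i).

{\bf 3.} For (iii), consider the four functions:
$$\br{(\Omega H)Y_1,Y_2},\qquad\br{\Omega(b^*b)Y_1,Y_2},\qquad Q_{2,G}(Y_1,Y_2)\omega\cdot\bar v_3,\qquad\theta(Y_3).$$
We claim that they vanish when all $Y_i\in\UU(\omega,s)$, the third one under (\ref{N}). This is clear for the second and the fourth. For unit $Y\in\UU(\omega,s)$, part (i) gives $\br{H(\omega')Y,Y}=s+O(|\omega'-\omega|^2)$ on $\mathbb S^2$, so the first vanishes by polarization. By (\ref{und}), the third is a multiple of the symmetric trilinear form $\partial_F^3W$ evaluated on $e_1\otimes\omega$, $e_2\otimes\omega$, $\bar e_3\otimes\omega$, where $e_i$ corresponds to $Y_i$. It vanishes by (\ref{N}) and polarization.

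The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f=0$ wherever $g=0$, then $|f|\leq C|g|^\vartheta$ for some $\vartheta>0$. It yields (iii) for $|s|\leq1+\max|H|$. For other $s$ we have $|Y_i|\leq\dd(\omega,s,Y_i)$, and (iii) is immediate.
\end{proof}

We next commute the system with $Z^\alpha$. From (\ref{sys}):
\begin{equation}\label{comm}
\begin{gathered}
(S^jv)_t=\operatorname{div}S^j\partial_GW,\qquad(S^jG)_t=\nabla S^jv,\\
(S^j\phi)_t=\Delta_k(S-1)^j\partial_\phi W,
\end{gathered}
\end{equation}
and $S^jG$ is again a gradient. Given $\alpha=(\alpha',j)$, let $\bU=(\delta^l\partial^{\alpha'}S^lU)_{0\leq l\leq j}$. Then:
\begin{equation}\label{aug}
\hat\bU_t=\bL\hat\bU+\hat\bN,\qquad\bL=i\rho\,I\otimes H-\rho^2J\otimes b^*b,
\end{equation}
where $J_{ll'}=\binom l{l'}(-\delta)^{l-l'}$ is lower triangular with unit diagonal. The components of $\hat\bN$ are linear combinations of $\DD_1\widehat{Z^{\alpha_1}Q}$ and $\DD_2\widehat{Z^{\alpha_1}Q}$ with $|\alpha_1|\leq|\alpha|$.

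We fix $\delta>0$ so small that $J+J^T\geq I$ for the finitely many $j$ in use. Then $\bL$ has the same eigenvalues as $L$, and $\re\br{\bL\bY,\bY}\leq-\frac12\rho^2|b\bY|^2$. Consequently, if $\mathbf F=(i\tau-\bL)\bY$ or $\mathbf F=(i\tau-\bL)^*\bY$, then $\rho^2|b\bY|^2\leq2|\mathbf F||\bY|$, and every component $Y$ of $\bY$ obeys:
\begin{equation}\label{def}
\dd(\omega,s,Y)\lesssim\Lambda\big(|\mathbf F|+|\mathbf F|^{1/2}|\bY|^{1/2}\big).
\end{equation}

For $T\geq1$ we introduce:
\begin{gather*}
\bR_T(\zeta)=(i\tau+T^{-1}-\bL(\xi))^{-1},\\
m=m_T(\zeta)=\big(T^{-1}+\dist(i\tau,\operatorname{spec}L(\xi)\cup i\rho\,\CC)\big)^{-1}\leq T.
\end{gather*}
By the definition and by Lemma \ref{alg} (ii), for every $\eta>0$:
\begin{gather}
\int_\R m^{1+\eta}\,d\tau\lesssim T^\eta,\qquad m(\tau+\tau',\xi)\leq(1+T|\tau'|)\,m(\tau,\xi),\label{m1}\\
\dist(\tau,\rho\,\CC)+T^{-1}\lesssim\Lambda/m.\label{m2}
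\end{gather}

\begin{lemma}\label{res}
With $\nu=\vartheta/8$ we have $|\bR_T|\lesssim m$ and $|\Omega\bR_T|\lesssim\br\rho^3T^{1-2\nu}m$.
\end{lemma}

\begin{proof}
{\bf 1.} The first bound follows an idea of Davies and Simon \cite{DS}. In a suitable orthonormal basis $\bL$ is triangular, with diagonal entries $\lambda_j$. Put $d_j=|i\tau+T^{-1}-\lambda_j|\gtrsim1/m$. Since $\bL+\bL^*\leq0$, the off-diagonal entries obey $|\bL_{jl}|^2\leq4\re\lambda_j\re\lambda_l\leq4d_jd_l$. Multiplying $\bR_T^{-1}$ on both sides by $\operatorname{diag}(d_j^{-1/2})$ gives a bounded triangular matrix with unimodular diagonal. Its inverse is bounded, so $|\bR_T|\lesssim m$.

{\bf 2.} We have $\Omega\bR_T=\bR_T(\Omega\bL)\bR_T$ and $|\Omega\bL|\lesssim\rho\br\rho=\br\rho^3/\Lambda$. If $m\leq\Lambda^4$, this gives the sufficient bound $\br\rho^3m^{7/4}$. Let $m\geq\Lambda^4$. For unit vectors $\mathbf y,\mathbf y'$, the components of $\bR_T\mathbf y/m$ and $\bR_T^*\mathbf y'/m$ are bounded, and by (\ref{def}) their defects are $\lesssim\Lambda m^{-1/2}\leq m^{-1/4}$. Lemma \ref{alg} (iii), which was proved for the two parts of $\Omega L$ separately, gives $|\Omega\bR_T|\lesssim\br\rho^2m^{2-\vartheta/4}$. We conclude using $m\leq T$.
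\end{proof}

\section{The convolution estimates.}\label{sec3}

Let $w=\rho^{-1/2}\br\rho^{-4}$ and $\Theta=\Lambda_1+\Lambda_2+|\tau_1|+|\tau_2|$. Note that $\Theta\gtrsim\br\zeta$.

\begin{lemma}\label{conv}
For every $\eta>0$, uniformly in $\zeta$:
\begin{gather}
\int m_1w_1\,m_2w_2\,\Theta^{1/4}\,d\zeta_1\lesssim T^\eta\rho^{-1},\label{c1}\\
\int m_1w_1\,\rho_2^{-1}\br{\zeta_2}^{-1/4}\,\Theta^{1/8}\,d\zeta_1\lesssim T^\eta.\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
We may take $\eta\leq1/8$. Since $m\lesssim1/|\tau|$ for $|\tau|\gg\Lambda$, and by (\ref{m1}) and H\"older's inequality, for $1/8\leq r<1$ we have:
\begin{equation}\label{tail}
|\tau|^rm\lesssim\Lambda^rm+\br\tau^{r-1},\qquad\sup_{\tau'}\int m\,\br{\tau-\tau'}^{-r}\,d\tau\lesssim T^\eta.
\end{equation}
Let $d=m_1^{-1}+m_2^{-1}$. Then $m_1m_2=(m_1+m_2)/d\leq d^{\eta-1}(m_1^{1+\eta}+m_2^{1+\eta})$. By (\ref{m2}), $|\tau-c'\rho_1-c''\rho_2|\lesssim(\Lambda_1+\Lambda_2)d$ for some $c',c''\in\CC$. Together with (\ref{tail}) this gives:
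$$\int m_1m_2\Theta^{1/4}d\tau_1\lesssim T^\eta(\Lambda_1+\Lambda_2)^{5/4}\Big(1+\sum_{c',c''\in\CC}|\tau-c'\rho_1-c''\rho_2|^{\eta-1}\Big).$$
On functions of $(\rho_1,\rho_2)$, the measure $d\xi_1$ becomes $2\pi\rho^{-1}\rho_1\rho_2\,d\rho_1d\rho_2$, restricted to a subset of $\R_+^2$. Since $\rho w\in L^1\cap L^\infty(\R_+)$, $\Lambda^{5/4}\rho w\in L^1(\R_+)$ and $0\notin\CC$, we obtain (\ref{c1}).

By (\ref{tail}) and $\frac78+\frac14>1$, the left side of (\ref{c2}) is at most a multiple of:
$$T^\eta\int w_1\Lambda_1^{1/8}(\rho_2^{-1}+\rho_2^{-9/8})\,d\xi_1\lesssim T^\eta.$$
\end{proof}

Let $\kappa>0$ be a small number, to be fixed in Lemma \ref{non}, and let $h=T^{-\nu/2}$. We write $f\lessapprox g$ if $f\lesssim T^{C\kappa}g$ with an \emph{absolute} constant $C$.

\begin{lemma}\label{par}
Let $f=tf_0$ and $g$ be Schwartz functions on $\R^4$, supported in $t\geq1$, with:
$$|\tilde f|+T|\tilde f_0|+T|\zeta\cdot\nabla\tilde f_0|+T^\nu|\Omega\tilde f_0|\leq mw,\qquad|\tilde g|+|\zeta\cdot\nabla\tilde g|\leq g_*,$$
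where either (a) $g_*=mw$, or (b) $g_*=T^{\kappa/32}\rho^{-1}\br\zeta^{-1/4}$. Fix $\zeta$ with $\Lambda\leq T^\kappa$. Then:
$$\Big|\int(1-\chi_*(\zeta_1))\tilde f(\zeta_1)\tilde g(\zeta_2)\,d\zeta_1\Big|\lesssim T^{-\kappa/16}(1+\rho^{-1})+T^{C\kappa}h^{1/4},$$
where $C$ is absolute and $\chi_*\in[0,1]$ is independent of $f,g$. In case (b), $\chi_*=0$. In case (a), wherever $\chi_*\neq0$ we have, for $i=1,2$:
\begin{equation}\label{col}
\Theta\lesssim T^\kappa,\qquad m^{-1}+m_i^{-1}+\min_\pm|(s_i,\omega_i)\pm(s,\omega)|\lessapprox h^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} For bounded $T$ take $\chi_*=0$ and use Lemma \ref{conv}. For large $T$ let:
$$\chi_0=\prod_{i=1,2}\chi(\Lambda_i/T^\kappa)\,\chi(|\tau_i|/T^\kappa).$$
Where $\chi_0\neq1$ we have $\Theta\geq T^\kappa$. By Lemma \ref{conv} with $\eta=\kappa/32$, the factor $1-\chi_0$ contributes $O(T^{-\kappa/16}(1+\rho^{-1}))$. On the support of $\chi_0$ the quantities $\rho^{\pm1}$, $\rho_i^{\pm1}$, $|\tau_i|$, $|s_i|$ are $\lessapprox1$, and (\ref{m2}) gives:
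\begin{equation}\label{mi}
m_i\lessapprox(\dist(s_i,\CC)+T^{-1})^{-1}.
\end{equation}

{\bf 2.} Define $D$ by any of the three equal expressions:
\begin{equation}\label{D}
\begin{aligned}
D&=\tau-s_1\omega_1\cdot\xi=\rho_2(s_2-s_1\omega_1\cdot\omega_2)\\
&=\rho_2\rho_1^{-2}(\xi-\rho_2\omega_2)\cdot(s_2\xi-\tau\omega_2).
\end{aligned}
\end{equation}
As vector fields in the variable $\zeta_1$:
$$D\,\partial_{\tau_1}=\zeta_2\cdot\nabla-\frac{\xi_1\cdot\xi_2}{\rho_1^2}\,\zeta_1\cdot\nabla-\frac{\xi_1\times\xi_2}{\rho_1^2}\cdot\Omega.$$
Let $\chi_1=\chi_0(1-\chi(|D|/h))$, so that $|\chi_1/D|\lessapprox h^{-1}$ and $|\nabla(\chi_1/D)|\lessapprox h^{-2}$. Insert $\tilde f=i\partial_\tau\tilde f_0$ and the above identity into $\int\chi_1\tilde f\tilde g$. In the term with $\zeta_2\cdot\nabla$, integrate by parts. When the derivative falls on $\tilde g$, it produces $(\zeta\cdot\nabla\tilde g)(\zeta_2)$. Hence, by Lemma \ref{conv}:
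$$\Big|\int\chi_1\tilde f\tilde g\Big|\lessapprox(T^{-1}h^{-2}+T^{-\nu}h^{-1})\int m_1w_1g_*(\zeta_2)\,d\zeta_1\lessapprox h.$$

{\bf 3.} There remains the set $\mathcal B=\operatorname{supp}\chi_0\cap\{|D|\leq2h\}$. We use $d\zeta_i=\rho_i^3\,ds_id\rho_id\omega_i$ and the elementary bound:
\begin{equation}\label{band}
|\{\omega\in\mathbb S^2;\ |y\cdot\omega-y_0|\leq r\}|\lesssim\min(1,r/|y|).
\end{equation}
For fixed $s_1$, the first formula in (\ref{D}) confines $\omega_1$ to a set of area $\lessapprox(h/|s_1|)^{1/2}$, independent of $\rho_1$.

Now fix $s_2$. The scalar product in the third formula is affine in $\rho_2$, with slope $\tau-s_2\omega_2\cdot\xi$. This slope exceeds $(h|s_2|)^{1/2}$ in modulus outside a set of $\omega_2$ of area $\lessapprox(h/|s_2|)^{1/2}$. When it does, $\rho_2$ is confined to an interval of length $\lessapprox(h/|s_2|)^{1/2}$. Integrating (\ref{mi}) in $s_i$, we get:
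\begin{equation}\label{B}
\int_{\mathcal B}(m_1+m_2)\,d\zeta_1\lessapprox h^{1/2}.
\end{equation}
This settles case (b), in which $w_1g_*(\zeta_2)\lessapprox1$ on $\mathcal B$.

{\bf 4.} In case (a), by (\ref{mi}) and (\ref{B}), the part of $\mathcal B$ where $\dist(s_i,\CC)\geq h^{1/4}$ for some $i$ contributes $\lessapprox h^{1/4}$. Split the rest according to the point $c\in\CC$ nearest to $s_2$. For fixed $(s_1,\omega_1)$ the function:
$$\Phi(\rho_1)=\rho_2(s_2-c)=\tau-s_1\rho_1-c|\xi-\rho_1\omega_1|$$
is convex or concave, with $\Phi'=c\,\omega_1\cdot\omega_2-s_1$. The integral of $m_2\,d\rho_1$ over $\{|\Phi'|\geq h^{1/4}\}$ is therefore $\lessapprox h^{-1/4}$. After integration in $(s_1,\omega_1)$ as in step 3, this part also contributes $\lessapprox h^{1/4}$.

Let $\chi_*$ be $\chi_0-\chi_1$ times the indicator of what is left. There both $|s_1-s_2\omega_1\cdot\omega_2|$ and $|s_2-s_1\omega_1\cdot\omega_2|$ are $\lessapprox h^{1/4}$, so:
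$$|s_1\omega_1-s_2\omega_2|^2=s_1(s_1-s_2\omega_1\cdot\omega_2)+s_2(s_2-s_1\omega_1\cdot\omega_2)\lessapprox h^{1/4}.$$
As $|s_1|\sim1$, the point $(s_2,\omega_2)$ is at distance $\lessapprox h^{1/8}$ from one of $\pm(s_1,\omega_1)$. The same then holds for $(s,\omega)=(\zeta_1+\zeta_2)/\rho$. In particular $s,s_1,s_2$ are at distance $\lessapprox h^{1/8}$ from $\CC$, and (\ref{col}) follows from the definition of $m$.
\end{proof}

\section{The main a priori estimate.}\label{sec4}

In order to use smooth cutoffs in time, we switch the nonlinearity off after an arbitrary time $T_*\geq1$. Namely, with $W^{(2)}$ the quadratic part of $W$, we replace $W$ by:
$$W_*(t,z)=W^{(2)}(z)+\chi(t/T_*)(W-W^{(2)})(z).$$
This multiplies $Q$ by $\chi(t/T_*)$ and preserves (\ref{comm}) and (\ref{aug}). In this section $U\in C^\infty([0,\infty);\mathcal S)$ solves the truncated system. All constants are independent of $T_*$.

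For $T=1,2,4,\ldots$ let $\psi_T(t)=\chi(t/T)-\chi(2t/T)$, which is supported in $[T/2,2T]$. For $\sigma\geq0$ and a large integer $p$, define:
\begin{gather*}
[V]_T=\sup_\zeta\frac{|\widetilde{\psi_TV}|}{m_Tw},\qquad
X_n^\sigma=\max_{T\leq64T_*}T^{-\sigma}\sum_{|\alpha|\leq n}\big([Z^\alpha U]_T+T^{\nu-1}[\Omega Z^\alpha U]_T\big),\\
\MM=X_p^0+\sup_{t\leq2T_*}(1+t)\sum_{|\alpha|\leq p}\|Z^\alpha U(t)\|_{L^\infty}.
\end{gather*}
A \emph{cutoff at scale $T$} is a function $\psi(t)$ supported in $[T/8,8T]$, with $|\partial_t^l\psi|\lesssim T^{-l}$ for all $l$. By (\ref{m1}), multiplication by $\psi$ preserves, up to a constant, any bound of the form $|\tilde V|\leq m_T^lw$. Also $m_T\sim m_{2T}$. Hence, for $8\leq T\leq4T_*$, the quantity $X_n^\sigma$ equally controls the expressions with $\psi$ in place of $\psi_T$.

\begin{lemma}\label{en}
There is $K$, independent of $p$, such that if $n_0=2p+4$ and $\MM$ is small enough in terms of $p$, then:
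$$\sum_{|\alpha|\leq2p}\|\br x^4Z^\alpha U(t)\|_{L^2}\lesssim\epsilon(1+t)^{K-1},\qquad X_{2p-7}^K\lesssim\epsilon.$$
\end{lemma}

\begin{proof}
{\bf 1.} For $\alpha=(\alpha',j)$ with $|\alpha|\leq2p$, put $(v_\alpha,z_\alpha)=\delta^jZ^\alpha U$ and:
$$(\Sigma_\alpha,\theta_\alpha)=D^2W_*(t,z)z_\alpha,\qquad(\mathcal R_\alpha,\mathcal R'_\alpha)=\delta^jZ^\alpha DW_*-(\Sigma_\alpha,\theta_\alpha).$$
Each term of $\nabla(\mathcal R_\alpha,\mathcal R_\alpha')$ has at least two factors $Z^{\alpha_i}U$. Each factor has order at most $2p$, and the total order is at most $2p+1$. Therefore:
$$|\nabla(\mathcal R_\alpha,\mathcal R'_\alpha)|\lesssim\frac\MM{1+t}\sum_{|\alpha_1|\leq2p}|Z^{\alpha_1}U|,\qquad|\partial_t(D^2W_*(t,z))|\lesssim\frac\MM{1+t}.$$
By (\ref{comm}), the density $e_\alpha=\frac12|v_\alpha|^2+\frac12D^2W_*z_\alpha\cdot z_\alpha$ satisfies:
\begin{align*}
\partial_te_\alpha={}&\operatorname{div}(\Sigma_\alpha^Tv_\alpha)+\theta_\alpha\sum_{l\leq j}J_{jl}\Delta_k(\theta_{(\alpha',l)}+\mathcal R'_{(\alpha',l)})\\
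&+v_\alpha\cdot\operatorname{div}\mathcal R_\alpha+\tfrac12\partial_t(D^2W_*)z_\alpha\cdot z_\alpha.
\end{align*}
Let $\mathcal E=\sum_\alpha\int\varpi e_\alpha\,dx$, where $\varpi=(1+|x|^2/(1+t)^2)^4$. Note that $\varpi_t\leq0$ and $|\nabla\varpi|\leq4\varpi/(1+t)$. The first term contributes at most $K_0\mathcal E/(1+t)$ to $\mathcal E'$, with $K_0$ depending on $W$ only. After integration by parts, $J+J^T\geq I$ and Young's inequality bound the contribution of the second term from above by $C\mathcal E/(1+t)^2$. The last two contribute at most $C\MM\mathcal E/(1+t)$. If $C\MM\leq1$, we get $\mathcal E\lesssim\epsilon^2(1+t)^{K_0+1}$, and the first claim follows.

{\bf 2.} For the second claim use $m\gtrsim\br\zeta^{-1}$, $t\partial_t=S-x\cdot\nabla$ and $|\hat f|\lesssim\|\br x^2f\|_{L^2}$. The weight $w^{-1}$ costs five derivatives, while $\br\zeta$ and $\Omega$ cost one vector field and one power of $\br x$ each.
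\end{proof}

\begin{lemma}\label{non}
Assume (\ref{N}) and $\MM\leq1$. There is $\beta\in(0,1/2)$, independent of $p$, such that for $|\alpha|\leq n\leq2p-22$, $8\leq T\leq4T_*$ and $\psi=e^{-t/T}\psi_T$:
$$|\bR_T\widetilde{\psi\bN}|+T^{\nu-1}|\Omega(\bR_T\widetilde{\psi\bN})|\lesssim T^{\sigma-2\beta}\MM X^\sigma_{n+14}\,m\,w\br\rho^{-3}.$$
\end{lemma}

\begin{proof}
{\bf 1.} First let $|\alpha|\leq n\leq2p-2$, and let $\psi$ be any cutoff at scale $T$ supported in $[T/4,4T]$. By the Leibniz rule, $\psi Z^\alpha Q$ and $T^{\nu-1}\psi\,\Omega Z^\alpha Q$ are sums of products of factors $Z^{\alpha_i}U$, at most one of which carries $T^{\nu-1}\Omega$. We may attach a cutoff to each factor. All factors but one have order at most $p-1$ and are measured by $\MM$. The remaining one is measured by $T^\sigma X^\sigma_n$.

A term coming from $Q_4$ has a bounded coefficient and at least four factors. Put two of them, including the highest one and the one with $\Omega$, in $L^2_{t,x}$, and the others in $L^\infty$. Since $\|mw\|_{L^2}^2\lesssim T$, the $L^1_{t,x}$ norm of the term is $\lesssim T^{\sigma-1}\MM X_n^\sigma$. To the quadratic terms apply (\ref{c1}). To the cubic terms apply (\ref{c1}) and then (\ref{c2}). For every $\eta>0$ this gives:
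\begin{equation}\label{base}
|\widetilde{\psi Z^\alpha Q}|+T^{\nu-1}|\Omega\widetilde{\psi Z^\alpha Q}|\lesssim T^{\sigma+\eta}(1+\rho^{-1})\MM X_n^\sigma.
\end{equation}
As $|\DD_l|+|\Omega\DD_l|\lesssim\rho\br\rho$, the same holds for $\bN$, with $\br\rho^2$ in place of $1+\rho^{-1}$.

{\bf 2.} An additional derivative $\partial_x$ multiplies $\hat\bN$ by $i\xi$ and does not change $\bL$. Using up to $13$ of them, it suffices to prove the lemma for $n\leq2p-9$ with the right side:
\begin{equation}\label{goal}
T^{\sigma-2\beta}\MM X^\sigma_{n+1}\,m\,\rho^{-1/2}\br\rho^6.
\end{equation}
Let $2\beta<\min(\nu,\kappa/2)$. By step 1 and Lemma \ref{res}, the terms coming from $Q_4$ are bounded by (\ref{goal}), and so are those in which $\Omega$ falls on $\bR_T$ or $\DD_l$. When $\Lambda\geq T^\kappa$ the same is true of all terms, because $\br\rho^2=\Lambda^{-1/2}\rho^{-1/2}\br\rho^3$.

Now let $\Lambda\leq T^\kappa$. Normalize the factors of each remaining term, dividing one by $T^\sigma X^\sigma_{n+1}$ and the others by $\MM$. Apply Lemma \ref{par} componentwise, with $f$ a factor not carrying $\Omega$, and $g$ the product of the others. The cubic terms fall under case (b), by (\ref{c1}) and the Leibniz rule for $S$. The errors from Lemma \ref{par} contribute at most a multiple of:
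\begin{equation}\label{err}
m\br\rho^2(T^{-\kappa/16}+T^{C\kappa}h^{1/4}).
\end{equation}
By duality, it remains to estimate:
\begin{equation}\label{I}
\mathcal I=\int\chi_*\,\br{\DD_l(\xi)Q_2(\tilde f(\zeta_1),\tilde g(\zeta_2)),Y}\,d\zeta_1,
\end{equation}
where $Y$ is a component of $\bR_T^*\mathbf y$ and $|\mathbf y|=1$.

{\bf 3.} We bound the defects of the three vectors in (\ref{I}). By (\ref{def}), $Y$ has defect $\lessapprox(1+m)^{1/2}$. Up to constants, each of $\tilde f,\tilde g$ is a component of $\bY$ or of $T^{\nu-1}\Omega\bY$. Here $\bY$ is the normalized transform of $\psi_1\bU$ for some multi-index, and the cutoff $\psi_1$ can be taken with support in $[T/4,4T]$. By (\ref{aug}), $\mathbf F=(i\tau-\bL)\bY$ is the normalized transform of $\psi_1'\bU+\psi_1\bN$. At frequencies with $\Lambda\lesssim T^\kappa$, step 1 and $m\leq T$ thus give $|\mathbf F|+T^{\nu-1}|\Omega\mathbf F|\lessapprox1$. Consequently:
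$$|(i\tau-\bL)T^{\nu-1}\Omega\bY|=T^{\nu-1}|\Omega\mathbf F+(\Omega\bL)\bY|\lessapprox1+T^{\nu-1}m\leq1+m^\nu.$$
By (\ref{def}), the defects of $\tilde f(\zeta_1)$ and $\tilde g(\zeta_2)$ at $(\omega_i,s_i)$ are $\lessapprox(1+m_i)^{3/4}$.

{\bf 4.} Where $\chi_*\neq0$, the vectors $\tilde f(\zeta_1)/m_1$, $\tilde g(\zeta_2)/m_2$ and $Y/m$ have norms $\lessapprox1$. By step 3 and (\ref{col}), their defects at the \emph{common} point $(\omega,s)$ are $\lessapprox h^{1/32}$. Lemma \ref{alg} (iii) and (\ref{c1}) yield:
$$|\mathcal I|\lessapprox h^{\vartheta/32}\,m\int\chi_*m_1m_2\,d\zeta_1\lessapprox T^{-\nu\vartheta/64}\,m.$$
Let $C$ be the largest of the absolute constants in the exponents here and in (\ref{err}). We fix $\kappa$ by $(C+1)\kappa=\nu\vartheta/64$, and obtain (\ref{goal}) with $\beta=\kappa/32$.
\end{proof}

\begin{theorem}\label{ap}
Assume (\ref{E}), (\ref{N}), and let $p=26+14\lceil K/\beta\rceil$, $n_0=2p+4$. There is $\epsilon_1>0$ such that $\MM\leq\epsilon_1$ implies $\MM\lesssim\epsilon$ and (\ref{scat}).
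\end{theorem}

\begin{proof}
{\bf 1.} Let $|\alpha|\leq n\leq2p-22$, and decompose $\bU=\sum_{T\geq2}\bU_T$ as follows. The term $\bU_2$ solves (\ref{aug}) with the data of $\bU$ and no source. The others have zero data, and the source is $\chi(t/4)\bN$ for $T=4$ and $\psi_T\bN$ for $T\geq8$. Only $T\leq4T_*$ occur. Put:
$$A_2=\epsilon,\qquad A_T=T^{\sigma-3\beta/2}\MM(X^\sigma_{n+14}+\epsilon)\quad\mbox{for }T\geq4.$$
We claim that:
\begin{equation}\label{pt}
|\hat\bU_T(t)|+T^{\nu-1}|\Omega\hat\bU_T(t)|\lesssim A_Tw\br\rho^{-3}\qquad\mbox{for }t\leq2T.
\end{equation}
Lemma \ref{en} gives the crude bound:
\begin{equation}\label{crude}
|\hat\bN|+|\Omega\hat\bN|\lesssim\MM\epsilon(1+t)^K\br\rho^{-11}.
\end{equation}
Since $|e^{t\bL}|\leq1$ and $|\Omega e^{t\bL}|\lesssim t\br\rho^2$, Duhamel's formula proves (\ref{pt}) for $T=2,4$.

For $T\geq8$, the transform of $e^{-t/T}\bU_T$ is the function $\bR_T\widetilde{\psi\bN}$ of Lemma \ref{non}, and we invert it in $\tau$. On the set $\{m\geq T^{-2K-4}\}$ we have $\int m\,d\tau\lesssim\log T$, and we apply that lemma. On the complement $\int m^2d\tau\lesssim T^{-2K-4}$. By Lemma \ref{res}, (\ref{crude}), Cauchy--Schwarz and Plancherel, the complement contributes $O(\MM\epsilon T^{-1}\br\rho^{-8})$. This proves (\ref{pt}).

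{\bf 2.} Let $T'\geq32$. The terms with $T\geq4T'$ vanish on the support of $\psi_{T'}$. For the others:
\begin{equation}\label{blk}
[\bU_T]_{T'}+(T')^{\nu-1}[\Omega\bU_T]_{T'}\lesssim A_T.
\end{equation}
Indeed, for $T'/4\leq T\leq2T'$ this follows from Lemma \ref{non}. For $T\leq T'/8$, the source of $\bU_T$ vanishes when $t\geq2T$, so the transform of $1_{\{t>2T\}}e^{-t/T'}\bU_T$ equals:
$$e^{-2T(i\tau+1/T')}\,\bR_{T'}\hat\bU_T(2T).$$
We apply (\ref{pt}) and Lemma \ref{res}, and multiply by the cutoff $e^{t/T'}\psi_{T'}$.

Summing (\ref{blk}) in $T$, and using Lemma \ref{en} for $T'<32$, we arrive at:
\begin{equation}\label{it}
X_n^{\max(\sigma-\beta,0)}\lesssim\epsilon+\MM(X_{n+14}^\sigma+\epsilon).
\end{equation}
Starting from $X_{2p-8}^K\lesssim\epsilon$, after $\lceil K/\beta\rceil$ applications of (\ref{it}) we get $X_{p+18}^0\lesssim\epsilon$.

{\bf 3.} From now on $\sigma=0$ and $n=p+4$, so that $A_T\lesssim T^{-3\beta/2}\MM\epsilon$ for $T\geq4$. For $T\leq T'/8$, the transform of $\psi_{T'}\bU_T$ is $\bR_{T'}$ times that of $(\psi'_{T'}+\psi_{T'}/T')\bU_T$. It is therefore $O(A_Tm_{T'}^2w/T')$. Summing in $T$ and renaming $T'$, we find:
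\begin{equation}\label{sharp}
|\widetilde{\psi_TZ^\alpha U}|\lesssim\epsilon\,w\,(T^{-1}m^2+T^{-\beta}m)\qquad\mbox{for }|\alpha|\leq p+4,\ T\geq32.
\end{equation}

Fix $y\in\R^3$ and restrict $m$ to the hyperplane $\tau=-y\cdot\xi$. By (\ref{m2}), (\ref{band}) and $0\notin\CC$, the set $\{\omega;\ m>r\}$ has area $\lesssim\Lambda/(\rho r)$, uniformly in $y$. Thus $\int_{\mathbb S^2}m^{1+\eta}d\omega\lesssim T^\eta\Lambda/\rho$ for $\eta>0$. Since $m\leq1+m^{1+\beta}$ and $\Lambda\rho w\in L^1(\R_+)$, the integral of the right side of (\ref{sharp}) in $\xi$ over this hyperplane is $O(\epsilon)$.

For $|\alpha|\leq p$ and $T\geq64$, let $\varphi(t)=(\psi_TZ^\alpha U)(t,ty)$. The function $T^4\varphi^{(4)}$ is a sum of cutoffs times $(S^lZ^\alpha U)(t,ty)$, $l\leq4$. For any $V$, the transform of $t\mapsto V(t,ty)$ at $\tau'$ is $(2\pi)^{-3}\int\tilde V(\tau'-y\cdot\xi,\xi)\,d\xi$. Hence (\ref{sharp}) and (\ref{m1}) give:
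$$\br{T\tau'}^4|\hat\varphi(\tau')|\lesssim\epsilon\br{T\tau'}^2,\qquad\mbox{and so}\qquad|\varphi|\lesssim\epsilon/T.$$
As $y$ is arbitrary and bounded times are covered by Lemma \ref{en}, we obtain $\MM\lesssim\epsilon$.

{\bf 4.} Finally take $\alpha=0$. Since $|e^{tL}|\leq1$, the bound on $|\hat\bU_T|$ in (\ref{pt}) holds for all $t$. Only the terms with $T\geq4$ and $2T>t'$ contribute to the left side of (\ref{scat}). For them $A_T\lesssim\epsilon^2T^{-3\beta/2}$, and (\ref{scat}) follows.
\end{proof}

\section{Proof of Theorem \ref{th1}: Existence and uniqueness.}\label{sec5}

{\bf 1.} Fix a ball around $z=0$ on which $W_*$ is uniformly convex. Let $U,\bar U\in C([0,t_0];H^2)$ be solutions with $z,\bar z$ in this ball and $\bar z_t$ bounded. Put $W_*(z|\bar z)=W_*(z)-W_*(\bar z)-DW_*(\bar z)\cdot(z-\bar z)$. Testing the difference of the equations with $(v-\bar v,DW_*(z)-DW_*(\bar z))$ gives the usual relative energy inequality:
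\begin{equation}\label{rel}
\frac d{dt}\int\tfrac12|v-\bar v|^2+W_*(z|\bar z)\,dx\leq C(1+\|\bar z_t\|_{L^\infty})\|z-\bar z\|_{L^2}^2.
\end{equation}
The same holds for $W$. Gronwall's lemma and continuity in time show that a small smooth solution is unique in the class stated.

{\bf 2.} We recall the local theory. Take $\theta=\partial_\phi W_*$ as an unknown instead of $\phi$, and let $\Psi(t,G,\theta)=W_*-\theta\phi$. Then $\Psi_{GG}>0$, $\Psi_{\theta\theta}<0$, and:
$$v_t=\operatorname{div}\Psi_G,\quad\Psi_{GG}G_t=\Psi_{GG}\nabla v,\quad-\Psi_{\theta\theta}\theta_t=\Delta_k\theta+\Psi_{\theta G}:\nabla v+\Psi_{\theta t}.$$
This is a symmetric hyperbolic system coupled to a parabolic equation. By \cite{VH} (see also \cite[Chapter II]{Ka}), data in $H^l$, $l\geq5$, with $z$ in a compact subset of the ball have a solution in $C([0,t_0];H^l)$. The time $t_0$ is bounded below in terms of the norm and of the compact set.

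Repeat the computation of Lemma \ref{en} with spatial derivatives and Moser's inequalities, and again with $\alpha=0$ and truncated polynomial weights. By interpolation, the Schwartz class persists as long as the $H^5$ norm stays bounded and $z$ stays in a compact subset of the ball. These bounds, (\ref{rel}) and interpolation also show that nearby data in $\mathcal S$ have solutions on the same compact time interval, which depend continuously on the data in $\mathcal S$.

{\bf 3.} Fix $T_*$. Consider the set of $\lambda\in[0,1]$ for which the truncated system with datum $\lambda U_0$ has a global solution with $\MM\leq\epsilon_1$. It contains $0$. Note that the system is linear for $t\geq2T_*$, and that $\MM$ involves only a compact time interval. The set is closed by Lemma \ref{en} and step 2. If $\epsilon_0$ is small, it is open, since Theorem \ref{ap} gives $\MM\leq C\epsilon\leq\epsilon_1/2$. It thus contains $1$.

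On $[0,T_*]$ we have solved (\ref{main}), with $u=u_0+\int_0^tv$. Letting $T_*\to\infty$ and using uniqueness, we get a global solution obeying (\ref{scat}) and the $W^{3,\infty}$ bound. The $H^3$ bound follows from (\ref{scat}) with $t'=0$, and $\det\nabla u>0$ follows from smallness.

{\bf 4.} Condition (\ref{N}) entered section \ref{sec4} only through step 4 of Lemma \ref{non}. Without it, (\ref{base}) with $\eta=\beta$ and Lemma \ref{res} give the conclusion of Lemma \ref{non} for any $\beta\in(0,1/2)$, with $T_*^{3\beta}\MM$ in place of $\MM$. We may assume $q\geq1$ and $\epsilon>0$. Choose $\beta=1/(6q)$, $T_*=\epsilon^{-q}$ and $\epsilon_1=\epsilon^{1/2}$, so that $T_*^{3\beta}\MM\leq1$. The proof of Theorem \ref{ap} then still yields $\MM+\sup_t\|U\|_{H^3}\lesssim\epsilon$, and the continuity argument of step 3 applies on $[0,T_*]$. \qed

\section{Proof of Theorem \ref{th2}: Necessity of the null condition.}\label{sec6}

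{\bf 1.} Suppose that an undamped pair $(\omega_0,e)$, with speed $c>0$, violates (\ref{N}). Let $Y_0=(ce,e\otimes\omega_0,0)$ and $\xi=2\omega_0$. Define a linear functional on $\mathbb C^{13}\otimes\mathbb C^{13}$ by:
$$\mathcal T(Y_1\otimes Y_2)=\br{(\DD_1+\DD_2)(\xi)Q_2(Y_1,Y_2),Y_0}.$$
Then $\mathcal T(Y_0\otimes Y_0)\neq0$. Since $L(\xi)^*Y_0=-2icY_0$, Duhamel's formula and the hypothesis give, for the solution with datum $\epsilon U_0$:
$$\sup_t\Big|\int_0^te^{-2ict'}\br{(\DD_1+\DD_2)\hat Q(t',\xi),Y_0}\,dt'\Big|\leq C\epsilon^2.$$
The hypothesis also implies that $U/\epsilon\to e^{t\mathcal L}U_0$ in $H^3$, uniformly in $t$. Divide by $\epsilon^2$ and let $\epsilon\to0$. We find that:
$$I(t)=\int_0^te^{-2ict'}\int\mathcal T\big(e^{t'L(\xi_1)}f_1(\xi_1)\otimes e^{t'L(\xi_2)}f_2(\xi_2)\big)\,d\xi_1dt'$$
is bounded when $f_1=f_2=\hat U_0$. By polarization and complexification, it is bounded for all $f_1,f_2\in C_c^\infty(\R^3\setminus\{0\})$ with $f_i(\rho\omega)\in E_\omega$. Its Abel means $\delta\int_0^\infty e^{-\delta t}I(t)\,dt$ are then bounded as $\delta\to0^+$. They equal:
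\begin{equation}\label{abel}
\int\mathcal T(\mathcal A_\delta^{-1}y)\,d\xi_1,\qquad\mathcal A_\delta=\delta+2ic-L(\xi_1)\otimes I-I\otimes L(\xi_2),
\end{equation}
where $y=f_1(\xi_1)\otimes f_2(\xi_2)$. By linearity, $y$ may be any finite sum of such products.

{\bf 2.} The eigenspace $\UU(\omega_0,c)$ of $L(\omega_0)$ for the eigenvalue $ic$ is also an eigenspace of $L(\omega_0)^*$. So this eigenvalue is semisimple. For $\xi_1$ near $\omega_0$, let $\Pi(\xi_1)$ be the Riesz projection of $L(\xi_1)$ for the eigenvalues near $ic$. It is smooth, and its range $V(\xi_1)$ lies in $E_{\omega_1}$. On the line $\R\omega_0$ it is the orthogonal projection onto $\UU(\omega_0,c)$.

Put $\ell(\xi_1)=\Pi(L-ic\rho_1)\Pi$ and $r=\dist(\xi_1,\R\omega_0)$. On the line, $\ell=0$ and $\Omega\ell=\Pi(\Omega L)\Pi=0$ by Lemma \ref{alg} (iii). Hence $|\ell|\lesssim r^2$. For unit $Y\in V(\xi_1)$ we have $\rho_1^2|bY|^2=-\re\br{\ell Y,Y}$ and $\dd(\omega_1,c,Y)\lesssim|bY|+r^2$. Lemma \ref{alg} (i) then gives, for small $r$ and some $K_1>0$:
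\begin{equation}\label{sector}
|\im\br{\ell Y,Y}|=\rho_1|\br{HY,Y}-c|\leq K_1\big(r^4-\re\br{\ell Y,Y}\big).
\end{equation}

{\bf 3.} On the invariant subspace $\mathcal V=V(\xi_1)\otimes V(\xi_2)$ we have:
$$\mathcal A_\delta=\delta-ic(\rho_1+\rho_2-2)-\ell(\xi_1)\otimes I-I\otimes\ell(\xi_2),\qquad\rho_1+\rho_2-2\sim r^2.$$
Estimate (\ref{sector}) is a pair of inequalities between Hermitian forms, so it passes to tensor products. For $\xi_1$ close to $\omega_0$ and $y'\in\mathcal V$, we get:
$$\re\big((K_1+i)\br{\mathcal A_\delta y',y'}\big)\gtrsim(\delta+r^2)|y'|^2,\qquad|\mathcal A_\delta y'|\lesssim(\delta+r^2)|y'|.$$
Let $y_*(\xi_1)\in\mathcal V$ represent $\mathcal T$ on $\mathcal V$, that is $\mathcal T=\br{\,\cdot\,,y_*}$. It is smooth, and $y_*(\omega_0)\neq0$. Taking $y'=\mathcal A_\delta^{-1}y_*$, we obtain near $\omega_0$:
$$\re\big((K_1-i)\,\mathcal T(\mathcal A_\delta^{-1}y_*)\big)\gtrsim(\delta+r^2)^{-1}.$$
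Let $y$ be $y_*$ times a nonnegative bump function, equal to $1$ near $\omega_0$ and of small support. Expanded in local frames of $V$, it is a finite sum of admissible products. Since $r$ is the distance to a line in $\R^3$, the modulus of the integral in (\ref{abel}) is $\gtrsim\log(1/\delta)$. This contradicts step 1. \qed

\section{Appendix: Proof of Proposition \ref{prop}.}

{\bf 1.} We use two observations. First, let $A_0$ be symmetric, $|e|=1$, and let $\varkappa_0=A_0e\cdot\bar e$ lie between consecutive eigenvalues $\lambda'<\lambda''$. From $(A_0-\lambda')(A_0-\lambda'')\geq0$ we get Temple's inequality $(\varkappa_0-\lambda')(\lambda''-\varkappa_0)\leq|A_0e-\varkappa_0e|^2$. Thus:
\begin{equation}\label{temple}
\dist(\varkappa_0,\operatorname{spec}A_0)\lesssim|A_0e-\varkappa_0e|^2,
\end{equation}
with a constant depending only on the gaps between distinct eigenvalues.

Second, if a symmetry $R$ of $W(0,\cdot)$ satisfies $R\omega=\omega$ and $Re=-e$, then $s\mapsto W(0,\Id+s\,e\otimes\omega)$ is even. The equality in (\ref{N}) then holds at $(\omega,e)$.

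{\bf 2.} In case (i), $A(\omega)=\mu\,\Id+(\lambda+\mu)\,\omega\otimes\omega$ with $\mu>0$ and $\lambda+\mu>0$. Its eigenvalues are constant, so (\ref{temple}) gives (\ref{E}). The eigenvectors $e\perp\omega$ are covered by the second observation. The eigenvectors $e=\pm\omega$ are undamped exactly when $\omega\cdot M\omega=0$, and for them the modulus of the cubic form does not depend on $\omega$. This proves (i).

{\bf 3.} In cases (ii) and (iii), $M$ is diagonal; call its diagonal $\mathsf m\in\R^3$. Choose $\mu_i>0$ with $C_{44}=\mu_2\mu_3$, $C_{55}=\mu_1\mu_3$, $C_{66}=\mu_1\mu_2$. Put $|\omega|_*^2=\sum\mu_i\omega_i^2$ and $O=\operatorname{diag}(\omega_i)$, where subscripts now denote coordinates. With a constant symmetric matrix $P$ we have:
$$A(\omega)=A_0+OPO,\qquad A_0=|\omega|_*^2\operatorname{diag}(\mu_i).$$
Hence $A^jM\omega=O\Gamma^j\mathsf m$, where $\Gamma=A_0+PO^2$.

Let $|e|=1$ and $r=|Ae-\varkappa e|+|e\cdot M\omega|$. For $j=0,1,2$:
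$$\Gamma^j\mathsf m\cdot Oe=M\omega\cdot A^je=O(r).$$
In case (ii) the given polynomial is $\det(\mathsf m,\Gamma\mathsf m,\Gamma^2\mathsf m)$, so $|Oe|\lesssim r$. In case (iii) we have $\mu_1=\mu_2$, and after a rotation $\omega_2=0$. The determinant formed by the first and third coordinates of $\mathsf m$ and $\Gamma\mathsf m$ equals $k_1\omega_1^2+k_3\omega_3^2$. So again $|Oe|\lesssim r$.

It follows that $|(A-A_0)e|\lesssim r$ and $|(A-A_0)e\cdot\bar e|\lesssim r^2$. Now (\ref{temple}) gives (\ref{E}), with $\CC_+=\{\sqrt{\mu_i}\}$. If $(\omega,e)$ is undamped, then $r=0$, so $\omega_ie_i=0$ for all $i$. The second observation, applied to the diagonal $R$ with $R_{ii}=-1$ exactly when $e_i\neq0$, gives (\ref{N}).

{\bf 4.} Both conditions are clearly open. Any positive definite quadratic form in $(\phi,\frac12(F^TF-\Id))$ is an admissible $W$, and any symmetric $M$ is compatible with positivity when $\partial_\phi^2W$ is large. For (iii), take isotropic elastic constants, for which $k_1k_3=M_1M_3(\lambda+\mu)^2(M_1-M_3)^2$. For (ii), take $M=\Id$ and a medium without acoustic axes, of the type found in \cite{AL}:
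$$C_{11}=1,\quad C_{22}=5,\quad C_{66}=-C_{12}=2,\quad C_{55}=-C_{13}=3,\quad C_{44}=-C_{23}=6,$$
with $C_{33}$ large. Then $A(\omega)$ is diagonal with $A_{11}<A_{22}<A_{33}$ on $\mathbb S^2$, and the polynomial in (ii) is a nonzero Vandermonde determinant. \qed

\end{document}
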